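\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\title{Asymptotics of toric eigensections by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, elementary proof of the theorem of Huckleberry and
Sebert on eigensections which approach a semiclassical ray on a normal compact
toric variety. Near the limiting torus the K\"ahler volume is written as a
bounded density times a finite sum of Lebesgue measures in monomial coordinates.
Each summand is then handled by a dilation and dominated convergence, whether or
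not the variety is singular. The argument gives the leading terms of the
$L^2$-norms and of the distribution functions for all sequences, tame or not.
\end{abstract}

\tableofcontents

\section{Notation and main results}

Throughout, $X$ is a normal compact toric variety of dimension $m\ge1$, and its
open orbit is identified with $T=(\C^*)^m$. The line bundle $L\to X$ is very
ample and carries a smooth positive metric $h$ which is invariant under
$T_\R=(S^1)^m$. We fix a K\"ahler form $\omega$ on $X$ and let $\lambda$ be the
probability measure proportional to $\omega^m$. Neither invariance of $\omega$
nor any relation between $\omega$ and $h$ is assumed. As usual, the local
potentials of $h$ and $\omega$ are required to extend to smooth strictly
plurisubharmonic functions in local embeddings of $X$.\footnote{The embedding
does not matter. Pull back an extension from one embedding to another by a
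holomorphic extension of the transition map, and add $\sum|g_i|^2$, where the
$g_i$ generate the ideal of $X$.}

\subsubsection*{Sequences along a ray}

Fix an eigensection $s_0$ of $L$ and write $\chi^\alpha$ for the character of
weight $\alpha\in\Z^m$. The modulus $|\chi^\alpha|$ makes sense on $T$ for all
$\alpha\in\R^m$. There is a lattice polytope $P$ such that the eigensections of
$L^N$ are the multiples of the $\chi^\alpha s_0^N$ with $\alpha\in NP\cap\Z^m$.
We study sequences
\[
 s_N=\chi^{\alpha_N}s_0^N,\qquad \alpha_N=N\xi+O(1),\qquad \xi\in P,
\]
through their probability densities and distribution functions
\[
 |\varphi_N|_h^2=\frac{|s_N|_h^2}{\|s_N\|^2_{L^2(\lambda)}},\qquad
 D_N(t)=\lambda\{|\varphi_N|_h^2>t\}\quad(t>0).
\]
Let $F$ be the face of $P$ having $\xi$ in its relative interior, and let
$\mathcal O_\tau$ be the corresponding orbit. Put
\[
 k=\dim\mathcal O_\tau,\qquad d=m-k,\qquad \kappa=d+\tfrac k2 .
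\]
Let $Y$ be the union of the invariant hypersurfaces whose facets do not contain
$\xi$. The sequence is \emph{tame} if $\alpha_N\in NF$ for all large $N$. On $T$
we define
\[
 f=-\log\bigl(|\chi^\xi|^2|s_0|_h^2\bigr).
\]

\begin{theorem}\label{thm1}
The function $f$ extends to a smooth strictly plurisubharmonic exhaustion of
$X\setminus Y$. It is the locally uniform limit of $-\frac1N\log|s_N|^2_h$ on
$T$, and on $X\setminus Y$ if the sequence is tame. Its minimum set is a single
$T_\R$-orbit $M\subset\mathcal O_\tau$, and $M$ is a strong deformation retract
of $X\setminus Y$.
\end{theorem}

By moving the base point of the open orbit and rescaling $s_0$, we arrange that
$f=0$ on $M$ and that $|\chi^\gamma|=1$ on $M$ for all $\gamma$ parallel to $F$.
This multiplies the $s_N$ by constants and does not affect $|\varphi_N|_h^2$.

Let $\beta_N$ be the class of $\alpha_N-N\xi$ modulo the vectors parallel to
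$F$. It takes finitely many values (\S\ref{chart}), and it vanishes for large
$N$ exactly when the sequence is tame. In the next two theorems $N\to\infty$
through the indices for which $\beta_N$ has a given value $\beta$. The constants
do not otherwise depend on the sequence, and $\sim$ means that the ratio tends
to $1$.

\begin{theorem}\label{thm2}
There are numbers $c(\beta)>0$ and $\nu(\beta)\ge0$, with $\nu(0)=0$, and a
probability measure $dM_\beta$ on $M$ such that
\[
 \|s_N\|_{L^2}^2\sim c(\beta)\,N^{-\kappa-\nu(\beta)},\qquad
 \int_Xu\,|\varphi_N|_h^2\,d\lambda\to\int_Mu\,dM_\beta
\]
for all continuous $u:X\to\R$. If $\lambda$ is $T_\R$-invariant, then every
$dM_\beta$ is the invariant probability measure $dM$, so the whole sequence
$|\varphi_N|_h^2\,d\lambda$ converges weakly to $dM$. For a tame sequence,
\begin{equation}\label{pointwise}
 |\varphi_N|_h^2\sim c(0)^{-1}N^\kappa\,|\chi^{\alpha_N-N\xi}|^2\,e^{-Nf}
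 \quad\text{uniformly on }X\setminus Y .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm3}
There are constants $0<C(\beta)\le C(0)$ such that, for every $t>0$,
\[
 D_N(t)\sim C(\beta)\Bigl(\frac{\log N}N\Bigr)^\kappa .
\]
In particular, let $(s_N)$ be arbitrary and let $D_N'$ belong to a tame sequence
with the same $\xi$. Then
$D_N(t)\le(1+o(1))D_N'(t)$ and $D_N'(t)\sim C(0)(\log N/N)^\kappa$.
\end{theorem}

These statements contain the main results of Huckleberry and Sebert
\cite[Theorems 1.1--1.3]{HS}, with three necessary adjustments. (We refer to the
arXiv version of that paper.)
\begin{enumerate}
\item The comparison of tails is stated there as $D_N(t)\le D'_N(t)$. In this
literal form it is false, already on $\mathbb P_1$ (\S\ref{tails}).
Theorem~\ref{thm3} shows that it holds for the leading terms.
\item Invariance of $\lambda$ is used tacitly there. Without it the limit
measure need not be $dM$ (\S\ref{norms}).
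\item The factor $|\chi^{\alpha_N-N\xi}|^2$ in \eqref{pointwise} is suppressed
there. It equals $1$ on $M$ and stays between positive constants on compact
subsets of $X\setminus Y$.
\end{enumerate}

\subsubsection*{Earlier work}

Shiffman, Tate and Zelditch \cite{STZ} proved asymptotic formulas of this kind
for smooth $X$ with a Fubini--Study metric, when $\xi$ is interior or
$\alpha_N=N\xi$. The description of $f$ by monomials with real exponents appears
in their paper. Further results in the smooth case are due to Song and Zelditch
\cite{SZ} and to Burns, Guillemin and Wang \cite{BGW}. Singular varieties and
tame sequences were treated in \cite{HS}; see also Sebert's thesis \cite{S}.
Berger \cite{B} extended the concentration statement to fibers of Hilbert
quotients.

In \cite{HS}, Theorem~\ref{thm1} is deduced from general results on invariant
exhaustions of Stein spaces. The norms are estimated by means of Barlet's
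appendix, which rests on asymptotic expansions of fiber integrals and on the
local parametrization of analytic sets. The tails need a further volume estimate
for analytic sets, and non-tame sequences are discussed separately. None of
these tools is used here. Beyond the dictionary between toric varieties and
polytopes, we need only convexity, Taylor's formula and dominated convergence.
Theorems~\ref{thm2} and~\ref{thm3} are two applications of a single lemma
(Lemma~\ref{scaling}).

From \cite{HS} we keep the product chart, the use of one-parameter subgroups,
and the idea of reading off the quadratic part of $f$ from its invariance.
Rescaling along faces of a Newton polyhedron is classical in the study of
oscillatory integrals \cite{V}, and splitting toric integrals into pieces with
monomial coordinates is familiar from sector decomposition (see \cite{BSST}).
Lemma~\ref{LP} is the existence of an optimal basis in linear programming. What
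we add is the observation that the Cauchy--Binet expansion of the volume form
already provides such a splitting, with no resolution of singularities.

\section{Toric preliminaries}

\subsection{The affine chart}\label{chart}

We use the following standard facts \cite[\S\S1.5, 3.1, 3.4]{F}. The orbits
$\mathcal O_G$ correspond to the faces $G$ of $P$, compatibly with dimensions
and closures. For $a\in P\cap\Z^m$, the section $\chi^as_0$ has no zero on
$\mathcal O_G$ if $a\in G$, and vanishes identically there otherwise. The set
\[
 U:=X\setminus Y=\bigcup_{G\supset F}\mathcal O_G
\]
is affine, and its coordinate ring is spanned by the characters whose weights
lie in the cone $\R_{\ge0}(P-\xi)$.

Changing $s_0$ translates $P$ and $\xi$ without changing $f$, so we may assume
that $0$ is a vertex of $F$. Then $s_0$ has no zero on $U$. Choose the lattice
basis so that $F$ spans $\R^k\times0$. Then
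$\R_{\ge0}(P-\xi)=\R^k\times\mathcal C$, where $\mathcal C\subset\R^d$ is a
rational cone of dimension $d$ containing no line. Let $a_1,\dots,a_n$ be
distinct nonzero generators of the semigroup $\mathcal C\cap\Z^d$. Write
$(w,\zeta)\in(\C^*)^k\times(\C^*)^d$ for the points of $T$, and put
\[
 z_j=\zeta^{a_j},\qquad x=(\log|w_1|^2,\dots,\log|w_k|^2).
\]
The functions $(w,z)$ embed $U$ as a closed subvariety of
$(\C^*)^k\times\C^n$, and $\mathcal O_\tau=\{z=0\}$.

In these coordinates $\alpha_N-N\xi=(\eta_N,\beta_N)$. Both components are
bounded and $\beta_N\in\mathcal C\cap\Z^d$, so $\beta_N$ takes finitely many
values. By the definition of $f$,
\begin{equation}\label{basic}
 |s_N|_h^2=e^{\langle\eta_N,x\rangle}\,|\zeta^{\beta_N}|^2\,e^{-Nf}.
\end{equation}
Rounding down the coordinates of $N\xi$ gives a point of $NF$ for large $N$.
Hence tame sequences exist for every $\xi\in P$.

\subsection{Supporting bases}

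We call $I\subset\{1,\dots,n\}$ a \emph{basis} if $(a_i)_{i\in I}$ is a basis of
$\R^d$. Let $\ell_I$ be the linear form which equals $1$ on these vectors. The
basis is \emph{supporting} if $\ell_I(a_j)\ge1$ for all $j$. (If $d=0$, the
empty set is the only basis, and it is supporting.) For $\beta\in\mathcal C$
define
\[
 \nu(\beta)=\min\{\ell_I(\beta): I\text{ supporting}\}.
\]

\begin{lemma}\label{LP}
Supporting bases exist, and $|\zeta^\beta|\le|z|^{\nu(\beta)}$ on $T$ for every
$\beta\in\mathcal C$.
\end{lemma}

\begin{proof}
The linear forms $\ell$ with $\ell(a_j)\ge1$ for all $j$ make up a nonempty
polyhedron containing no line. On it $\ell(\beta)\ge0$, so $\ell(\beta)$ is
minimal at some vertex $\ell$. The $a_j$ with $\ell(a_j)=1$ span $\R^d$. They
also generate a cone containing $\beta$, since otherwise we could lower
$\ell(\beta)$ by adding to $\ell$ a small multiple of a separating form. By
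Carath\'eodory's theorem they contain a basis $I$ with
$\beta=\sum_{i\in I}p_ia_i$ and $p_i\ge0$. Then $\ell_I=\ell$, so $I$ is
supporting and $\sum p_i=\nu(\beta)$. Finally
$|\zeta^\beta|=\prod|z_i|^{p_i}\le|z|^{\nu(\beta)}$.
\end{proof}

\section{The limit function}

\subsection{Exhaustion and minimum set}

If $\gamma=\sum p_aa$ is a convex combination of vertices of $P$, then on $T$
\begin{equation}\label{mean}
 |\chi^\gamma|^2|s_0|_h^2=\prod_{p_a>0}|\chi^as_0|_h^{2p_a}.
\end{equation}
The right side is continuous on $X$ and is bounded independently of
$\gamma\in P$.

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $f=-\log|s_0|_h^2-\langle\xi,x\rangle$, which is smooth, invariant and
strictly plurisubharmonic on $U$. The convergence statements follow from
\eqref{basic}. Apply \eqref{mean} to $\xi$, with $p_a>0$ exactly for the
vertices of $F$. This shows that $e^{-f}$ is continuous on $X$ with zero set
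$Y$. Thus $f$ is an exhaustion of $U$.

Choose $v\in\Z^d$ with $n_j:=\langle a_j,v\rangle\ge1$ for all $j$. Let
$(w,z)\in U$ with $z\ne0$, and consider the curve
$\sigma\mapsto(w,(\sigma^{n_j}z_j)_j)$ in $U$, where $\sigma\in\C$. Along it $f$
depends only on $|\sigma|$ and is strictly subharmonic for $\sigma\ne0$. So it
is a strictly convex function of $\log|\sigma|$ with the finite limit $f(w,0)$
at $-\infty$. It is therefore strictly increasing, and $f(w,0)<f(w,z)$.

On $\{z=0\}$ the function $f$ is an exhaustion which depends only on $x$ and has
positive definite Hessian. Hence it is minimal at exactly one $x$. After the
normalization made in \S1 this point is $x=0$, and $M=\{x=0,\,z=0\}$. The maps
\[
 (w,z)\mapsto\bigl((w_l|w_l|^{\sigma-1})_l,\,(\sigma^{n_j}z_j)_j\bigr),
 \qquad 1\ge\sigma\ge0,
\]
form a strong deformation retraction of $U$ onto $M$.
\end{proof}

\subsection{Two estimates}

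\begin{lemma}\label{taylor}
Near $M$ we have $f=q+O(q^{3/2})$, where $q=Q(x)+\sum_jb_j|z_j|^2$, the
quadratic form $Q$ is positive definite, and all $b_j>0$.
\end{lemma}

\begin{proof}
Extend $f$ to a strictly plurisubharmonic function of $(w,z)$ near the point
$(1,\dots,1,0)$. Average the extension over the torus $(S^1)^d$, which fixes
this point and acts on $z_j$ with weight $a_j$. Since $f$ does not depend on
$\arg w$, we may restrict to positive real $w$ and expand in $x,z,\bar z$. The
$a_j$ are distinct and nonzero, and $a_i+a_j\ne0$. So the only invariant
monomials of degree at most two which involve $z$ or $\bar z$ are the $|z_j|^2$.
Their coefficients are positive by strict plurisubharmonicity. The terms in $x$
alone come from the nondegenerate minimum of $f|\mathcal O_\tau$.
\end{proof}

The sets $\{f<\varepsilon\}$ form a neighborhood basis of $M$. We fix
$W=\{f<\varepsilon\}$ so small that $q/2\le f\le2q$ on $W$. From now on
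$\beta_N=\beta$ and $\nu=\nu(\beta)$, and $A$ denotes positive constants which
are independent of $N$ and of the point.

\begin{lemma}\label{bound}
For large $N$ we have $N^\nu|s_N|_h^2\le Ae^{-Nf/2}$ on $X$.
\end{lemma}

\begin{proof}
By continuity it suffices to work on $T$. Put
$g_N=e^{\langle\eta_N,x\rangle}|\zeta^\beta|^2$. On $W$, Lemma~\ref{LP} gives
$g_N\le Af^\nu$. Near $\xi$ the polytope $P$ coincides with
$\xi+(\R^k\times\mathcal C)$. Hence there is a $K>0$ such that
$\gamma_N=\xi+(\eta_N,\beta)/K$ lies in $P$ for all $N$. By \eqref{mean},
\[
 g_Ne^{-Kf}=\bigl(|\chi^{\gamma_N}|^2|s_0|_h^2\bigr)^K\le A .
\]
Since $f\ge\varepsilon$ outside $W$, we get $g_N\le Af^\nu e^{Kf}$ on all of
$T$. By \eqref{basic}, $N^\nu|s_N|_h^2\le A(Nf)^\nu e^{-(N-K)f}$, and the claim
follows for $N\ge4K$.
\end{proof}

\section{Proofs of the asymptotic formulas}

\subsection{Splitting the volume}

Extend the local potentials of $\omega$ and glue their Levi forms by a partition
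of unity. This gives a continuous Hermitian metric on a neighborhood of $M$ in
$(\C^*)^k\times\C^n$ which induces $\omega$ on $T$. We shrink $W$ so that its
closure lies in this neighborhood.

The set $X\setminus T$ has measure zero. On $T$, the density of $\lambda$ with
respect to a suitable Haar measure $\mu$ is the squared length of the wedge
product of the $m$ fields $w_l\partial_{w_l}$ and
$\zeta_l\partial_{\zeta_l}=\sum_ja_{jl}z_j\partial_{z_j}$. Expanding, we find
that this product is $\sum_Iz_Ie_I$, where $I$ runs over all bases and
\[
 z_I=\prod_{i\in I}z_i,\qquad
 e_I=\det(a_i)_{i\in I}\;\bigwedge_{l=1}^kw_l\partial_{w_l}\wedge
 \bigwedge_{i\in I}\partial_{z_i}.
\]
Therefore, on $W\cap T$,
\begin{equation}\label{split}
 \lambda=\rho\sum_I\lambda_I,\qquad\text{where}\quad
 \lambda_I=|z_I|^2\mu,\qquad
 \rho=\frac{\|\sum_Jz_Je_J\|^2}{\sum_J|z_J|^2}.
\end{equation}
The $e_J$ are continuous and linearly independent at each point of the compact
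set $\overline W$. Hence $A^{-1}\le\rho\le A$.

\subsection{Rescaling}

Fix a basis $I$. As coordinates on $T$ we take $x\in\R^k$, the numbers
$y_i=|z_i|^2>0$ for $i\in I$, and the $m$ arguments $\theta$ of $(w,\zeta)$.
Since $\mu$ is a constant multiple of $dx\,d\theta\prod dy_i/y_i$, the measure
$\lambda_I$ is a constant multiple of $dx\,dy\,d\theta$. For $r>0$ the dilation
\[
 \delta_r=\delta_r^I:\ (x,y,\theta)\mapsto(\sqrt r\,x,\,ry,\,\theta)
\]
multiplies $\lambda_I$ by $r^{k/2+d}=r^\kappa$. It multiplies each monomial
$\zeta^a$ by $r^{\ell_I(a)/2}$. In particular,
\begin{equation}\label{dilate}
 \frac{q\circ\delta_r}r=Q(x)+\sum_{j=1}^nb_j\,r^{\ell_I(a_j)-1}|z_j|^2
 \ \ge\ Q(x)+\sum_{i\in I}b_iy_i .
\end{equation}
If $I$ is not supporting, this tends to $+\infty$ at every point as $r\to0$.

If $I$ is supporting, we have the following pointwise limits on $T$ as $r\to0$:
\begin{gather*}
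 \delta_r\to\pi:=\bigl((w_l/|w_l|)_l,0\bigr)\in M,\\
 \frac{f\circ\delta_r}r\to q_I:=Q(x)+\sum_{\ell_I(a_j)=1}b_j|z_j|^2,\qquad
 \rho\circ\delta_r\to\rho_I:=\frac{\|\sum'z_Je_J\|_\pi^2}{\sum'|z_J|^2}.
\end{gather*}
Here $\sum'$ runs over the bases $J$ with $\ell_J=\ell_I$, and the norm is
evaluated at the point $\pi$. The second limit follows from Lemma~\ref{taylor}.
For the third, note that $r^{-d/2}z_J\circ\delta_r$ equals $z_J$ if
$\ell_J=\ell_I$ and tends to $0$ otherwise.

Put $\widehat\lambda_I=\rho_I\lambda_I$. We have $A^{-1}\le\rho_I\le A$,
$\rho_I\circ\delta_r=\rho_I$ and $q_I\circ\delta_r=rq_I$. Consequently
\begin{equation}\label{homog}
 \widehat\lambda_I\{q_I<s\}=V_I\,s^\kappa\qquad(s\ge0),
\end{equation}
where $0<V_I<\infty$ by the inequality in \eqref{dilate}. In particular the
level sets of $q_I$ have measure zero.

\begin{lemma}[Scaling Lemma]\label{scaling}
Let $r_N\to0$ be positive numbers, and let $G_N$ be measurable functions on $T$
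with $|G_N|\le Ae^{-f/(2r_N)}$. Suppose that, for each supporting basis $I$, the
functions $G_N\circ\delta^I_{r_N}$ converge almost everywhere to a function
$G_I$. Then
\[
 r_N^{-\kappa}\int_XG_N\,d\lambda\ \longrightarrow
 \sum_{I\text{ supporting}}\int_TG_I\,d\widehat\lambda_I ,
\]
and the integrals on the right are finite.
\end{lemma}

\begin{proof}
Write $r=r_N$. The complement of $W$ contributes
$O(r^{-\kappa}e^{-\varepsilon/(2r)})$, which tends to $0$. By \eqref{split} and
a change of variables,
\[
 r^{-\kappa}\int_WG_N\,d\lambda
 =\sum_I\int_T(\mathbf 1_W\,G_N\,\rho)\circ\delta_r^I\;d\lambda_I .
\]
The integrand belonging to $I$ is at most $A\exp(-q\circ\delta^I_r/(4r))$ in
absolute value. By \eqref{dilate} it is dominated by the $\lambda_I$-integrable
function $A\exp(-\frac14Q(x)-\frac14\sum_{i\in I}b_iy_i)$. It tends to $0$ if
$I$ is not supporting, and to $G_I\rho_I$ almost everywhere if $I$ is
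supporting. Dominated convergence finishes the proof.
\end{proof}

\subsection{Norms and weak limits}\label{norms}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $r_N=1/N$ and $G_N=N^\nu u\,|s_N|_h^2$. Lemma~\ref{bound} gives the
required bound. For a supporting basis $I$ and $\delta=\delta^I_{1/N}$, formula
\eqref{basic} gives
\[
 G_N\circ\delta=N^{\nu-\ell_I(\beta)}\,(u\circ\delta)\,
 e^{\langle\eta_N,x\rangle/\sqrt N}\,|\zeta^\beta|^2\,e^{-Nf\circ\delta}.
\]
This tends to $(u\circ\pi)|\zeta^\beta|^2e^{-q_I}$ if $\ell_I(\beta)=\nu$, and
to $0$ if $\ell_I(\beta)>\nu$. By the Scaling Lemma,
\begin{equation}\label{limit}
 N^{\kappa+\nu}\int_Xu\,|s_N|_h^2\,d\lambda\ \longrightarrow
 \sum_{\substack{I\text{ supporting}\\ \ell_I(\beta)=\nu}}
 \int_T(u\circ\pi)\,|\zeta^\beta|^2e^{-q_I}\,d\widehat\lambda_I .
\end{equation}
The sum is not empty, so the right side is the integral of $u$ against a finite
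nonzero measure on $M$. Call its mass $c(\beta)$ and its normalization
$dM_\beta$. This proves the two limit formulas, and \eqref{pointwise} follows
from \eqref{basic}. If $\lambda$ is invariant, so are the measures
$|\varphi_N|_h^2\,d\lambda$. Their limit $dM_\beta$ is then an invariant
probability measure on the orbit $M$, hence equal to $dM$.
\end{proof}

\begin{remarks}
1. If $\xi$ is interior, \eqref{limit} shows that $dM_0$ is proportional to
$(d\lambda/d\mu)|_M\,dM$. For general $\omega$ this is not $dM$.

2. Weak convergence to $dM$ holds for every invariant probability measure
$\lambda$ which gives positive mass to $T\cap\{f<s\}$ for all $s>0$. Indeed,
$|s_N|_h^2\le Ae^{-Ns/2}$ on $\{f\ge s\}$ by Lemma~\ref{bound}, while
\eqref{basic} gives $|s_N|_h^2\ge A^{-1}e^{-Ns/4}$ on any fixed compact subset
of $T\cap\{f<s/4\}$. So every weak limit is invariant and supported on $M$.
\end{remarks}

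\subsection{Tails of the distribution}\label{tails}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $r_N=(\log N)/N$, and let $G_N$ be the indicator function of
$\{|\varphi_N|_h^2>t\}$. By Lemma~\ref{bound} and Theorem~\ref{thm2} we have
$|\varphi_N|_h^2\le AN^\kappa e^{-Nf/2}$. For large $N$ it follows that
$f<(2\kappa+1)r_N$ wherever $G_N\ne0$. Hence $G_N\le Ae^{-f/(2r_N)}$.

For a supporting basis $I$, formula \eqref{basic} and Theorem~\ref{thm2} give,
at each point of $T$,
\[
 |\varphi_N|_h^2\circ\delta^I_{r_N}=N^{\kappa+\nu-\ell_I(\beta)-q_I+o(1)} .
\]
Thus $G_N\circ\delta^I_{r_N}$ converges almost everywhere to the indicator
function of $\{q_I<\kappa+\nu-\ell_I(\beta)\}$. The Scaling Lemma and
\eqref{homog} yield
\[
 \Bigl(\frac N{\log N}\Bigr)^\kappa D_N(t)\ \longrightarrow\
 C(\beta):=\sum_{I\text{ supporting}}V_I\,
 \max\{\kappa+\nu(\beta)-\ell_I(\beta),\,0\}^\kappa .
\]
Each maximum is at most $\kappa$, and at least one equals $\kappa$. For
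$\beta=0$ all of them equal $\kappa$. Hence $0<C(\beta)\le C(0)$. The last
assertion follows because $\beta_N$ takes finitely many values.
\end{proof}

If $U$ is smooth, we can take $n=d$. There is then only one basis, and
$D_N(t)\sim D_N'(t)$ for every sequence. At a singularity the leading terms can
differ. For the surface singularity $z_1z_3=z_2^3$ the supporting bases are
$\{1,2\}$ and $\{2,3\}$, and
$C(a_1)=4V_{\{1,2\}}+V_{\{2,3\}}<C(0)$.

We close by showing that the factor $1+o(1)$ in Theorem~\ref{thm3} cannot be
omitted.

\begin{example}
Take $X=\mathbb P_1$ and $L=\mathcal O(1)$ with the Fubini--Study metric and
volume. In homogeneous coordinates, $y=|Z_1|^2/(|Z_0|^2+|Z_1|^2)$ is uniformly
distributed on $[0,1]$. For $\xi=0$ the tame sequence is $s_N'=Z_0^N$. We
compare it with $s_N=Z_0^{N-1}Z_1$. The densities are
\[
 |\varphi_N'|_h^2=(N+1)(1-y)^N,\qquad
 |\varphi_N|_h^2=N(N+1)\,y(1-y)^{N-1}.
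\]
Both are log-concave in $y$, so their superlevel sets are intervals. Fix
$c\in\R$. The first density tends to $e^{-c}$ at $y=(\log N+c)/N$. The second
tends to $e^{-c}$ at $y=e^{-c}/N^2$ and at $y=(\log N+\log\log N+c)/N$.
Therefore
\begin{align*}
 ND_N'(t)&=\log N-\log t+o(1),\\
 ND_N(t)&=\log N+\log\log N-\log t+o(1).
\end{align*}
So for every $t>0$ we have $D_N(t)>D_N'(t)$ as soon as $N$ is large.
\end{example}

\end{document}
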